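\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rema}{Remark}[section]
\numberwithin{equation}{section}
\def\ep{\varepsilon}
\def\R{\mathbb R}
\def\uep{u^\ep}
\def\Sep{S^\ep}
\def\oF{\overline F}
\def\uF{\underline F}
\def\ophi{\overline\phi}
\def\uphi{\underline\phi}
\def\one{\mathbf 1}
\def\dv{\operatorname{div}}
\def\loc{{\rm loc}}

\begin{document}
\title[Near-equidiffusional flames]{The high activation energy limit for near-equidiffusional flames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the thermo-diffusive system of combustion theory in $\R^N$, with Arrhenius kinetics, activation energy $1/\ep$ and Lewis number $(1-\ep\ell)^{-1}$. The dimension $N$ and the real number $\ell$ are arbitrary. On every bounded time interval we bound the gradient of the fuel concentration $\uep$ and the reduced enthalpy $\Sep$ independently of $\ep$. We show that their limits are global weak solutions of the free boundary problem
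\[
\begin{cases}
u_t=\Delta u&\text{in }\{u>0\},\\
|\nabla u|=e^{S/2}&\text{on }\partial\{u>0\},\\
S_t-\Delta S=-\ell\,\Delta u&\text{in }\R^N\times(0,\infty),
\end{cases}
\]
which Matkowsky and Sivashinsky derived formally in 1979. For as long as this problem has a classical solution, the whole family converges to it, with a uniform error $O(\ep|\log\ep|^2)$. No symmetry, monotonicity or stability of the front is assumed.
\end{abstract}

\maketitle

\section{Introduction}

The description of premixed flames by Zeldovich and Frank-Kamenetskii leads to equations of the type
\begin{equation}\label{scalar}
L\uep=\beta_\ep(\uep)+f^\ep,\qquad \beta_\ep(s)=\tfrac1\ep\beta(\tfrac s\ep),
\end{equation}
where $1/\ep$ measures the activation energy. One looks for bounds that do not depend on $\ep$, and for the free boundary problem solved by the limit. With $f^\ep=0$ this program was carried out in \cite{BCN} for linear elliptic operators and in \cite{CV,CLW,W} for the heat operator. The agreement of limits with classical solutions was studied in \cite{LVW}. Lederman and Wolanski \cite{LW} treat the $p(x)$-Laplacian with a bounded term $f^\ep$, which can account for sources and nonlocal effects.

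A flame, however, has two unknowns, the temperature and the fuel concentration. The reduction to one equation requires that heat and fuel diffuse at exactly the same rate, that is, that the Lewis number be one. This excludes cellular and pulsating flames, which are caused by a difference of order $\ep$ between the two rates \cite{Si,BL}.

\bigskip

Here we carry out the same program without that reduction. The system is
\begin{equation}\label{Pep}\tag{$P_\ep(\ell)$}
\begin{cases}
\theta^\ep_t-\Delta\theta^\ep=\omega^\ep,\\
\uep_t-D\Delta\uep=-\omega^\ep,
\end{cases}
\quad
\omega^\ep=\frac{D\,\uep}{2\ep^2}\exp\Big(\frac{\theta^\ep-1}{\ep(1+\sigma(\theta^\ep-1))}\Big),
\end{equation}
where $\theta^\ep$ is the temperature, $\uep$ the fuel concentration, $\sigma\in[0,1)$ the heat release parameter and $D=1-\ep\ell$ the reciprocal of the Lewis number. The reduced enthalpy $\Sep=(\theta^\ep+\uep-1)/\ep$ satisfies
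\begin{equation}\label{eqS}
\Sep_t-\Delta\Sep=-\ell\,\Delta\uep .
\end{equation}
Once $\Sep$ is known to be bounded, the fuel equation reads
\[
D\Delta\uep-\uep_t=e^{\Sep}\beta_\ep(\uep)+f^\ep,\qquad\beta(s)=\tfrac12se^{-s},
\]
with $f^\ep$ bounded. This has the form \eqref{scalar}, except that the reaction is multiplied by the exponential of a singular integral of the solution. There is no comparison principle for the system, and the bound $0\le\uep\le1$ places $\Sep$ only in $BMO$.

By matched asymptotic expansions, Matkowsky and Sivashinsky \cite{MS} arrived at the \emph{near-equidiffusional flame model}: $u\ge0$ and
\begin{equation}\label{P}\tag{$P(\ell)$}
\begin{cases}
u_t=\Delta u&\text{in }\{u>0\},\\
u=0,\ |\nabla u|=e^{S/2}&\text{on }\partial\{u>0\},\\
S_t-\Delta S=-\ell\,\Delta u&\text{in the sense of distributions.}
\end{cases}
\end{equation}
For the well-posedness and the instability of this model near planar fronts, see \cite{BrL,Lo}. The rigorous results that we know of on high activation energies with Lewis number different from one concern special solutions: planar travelling waves \cite{BNS}, travelling waves in a strip (\cite{DM} and the references there) and spherical flames \cite{LRW}. For the system with Lewis number one, see \cite{FW}. To our knowledge, the passage from \ref{Pep} to \ref{P} has not been justified for general time dependent fronts when $\ell\ne0$.

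\medskip

We prove three results, for all $N\ge1$, $\ell\in\R$ and $T>0$.

First, in $\R^N\times[0,T]$ the functions $\uep$ are uniformly Lipschitz in space, and the $\Sep$ are uniformly bounded and equicontinuous.

Second, every limit solves \ref{P}, with the free boundary condition understood in the sense of domain variations. At almost every time, the law $|\nabla u|=e^{S/2}$ holds at almost every point of the reduced boundary of the limiting unburnt phase. No nondegeneracy or density hypothesis is made.

Third, if \ref{P} has a classical solution $(u,S)$ on $[0,T]$, then the solutions of \ref{Pep} with the same initial data satisfy
\[
|\uep-u|+|\Sep-S|\le C\ep|\log\ep|^2\qquad\text{in }\R^N\times[0,T].
\]
Since $\ell$ is unrestricted, the cellular and pulsating regimes are included.

After the classical solution has ceased to exist we claim neither uniqueness of the limit nor regularity of its free boundary. Already for $\ell=0$, limits can have two-sided free boundary points at which the gradient condition fails \cite{CLW,W}.

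\medskip

For the uniform bounds we show that an upper bound $A$ for $\Sep$ gives $|\nabla\uep|\le Ce^{A/2}$, and that $|\Sep|$ is controlled by the \emph{double} logarithm of the Lipschitz constant of $\uep$. Thus $A$ improves to $C\log(2+A)$, however large $|\ell|$ is. The first step is a Bernstein argument as in \cite{CV}. The second compares two heat kernels, an idea used for fixed $\ep$ in \cite{MP,HLV}; a double logarithm, in the time variable, appears in \cite{CX}. When $\ell\le0$ the upper bound for $\Sep$ is immediate from the comparison in \cite{MP}. The weak formulation and the passage to the limit follow Weiss \cite{W}.

For the convergence theorem we regard $\Sep$ as a coefficient and use barriers built on the one-dimensional profile, as in \cite{CV,LVW}. An error $E$ in the enthalpy produces, in time $\tau$, an error $\delta\approx\sqrt\tau E$ in the fuel. The singular integral in \eqref{eqS} returns $E\approx\delta|\log\delta|$, and this loss is too large for an Osgood argument. We remove the logarithm by showing that $\uep-u$ is close, at all scales above $E$, to a multiple of the characteristic function of a half-space. This rests on a Harnack inequality in the style of De Silva \cite{DS}, proved uniformly in $\ep$. The kernel has no mass on half-spaces, a cancellation familiar from the theory of vortex patches \cite{BC}.

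\bigskip

The paper is organized in this way. Section 2 contains the uniform bounds (Theorem \ref{bounds}). Section 3 deals with the limit (Theorem \ref{limit}) and Section 4 with its behavior at the free boundary (Theorem \ref{asymp}). In Section 5 we define classical solutions and construct barriers, and in Section 6 we prove the error estimate (Theorem \ref{conv}). Some facts on the heat equation are gathered in an appendix.

\subsection{Assumptions}
We fix $N\ge1$, $\ell\in\R$, $\sigma\in[0,1)$, $T>0$ and $L_0>0$. Constants $c,C$ depend only on these numbers, and from Section 5 on also on the classical solution under consideration. We always take $\ep$ small in terms of the same quantities. In particular $\frac12\le D\le\frac32$.

\medskip
\noindent{\bf Assumptions on the initial data.} They are $u_0$ and $\theta_0=1-u_0+\ep S_0$, where $u_0$ and $S_0$ may depend on $\ep$ and satisfy
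\[
0\le u_0\le1,\qquad|\nabla u_0|+|S_0|+|\nabla S_0|\le L_0 .
\]
No decay at infinity is required.

\medskip
\noindent{\bf The reaction rate.} We have $\omega^\ep=\omega_\ep(\uep,\Sep)$, where
\[
\omega_\ep(u,S)=\frac{D\,u}{2\ep^2}\,\Phi\Big(S-\frac u\ep\Big),\qquad\Phi(z)=e^z\exp\Big(-\frac{\sigma\ep z^2}{1+\sigma\ep z}\Big).
\]
Only the range $1+\sigma\ep z\ge(1-\sigma)/2$ will occur. There $\Phi'=(1+\sigma\ep z)^{-2}\Phi$, and so
\begin{equation}\label{Phi}
0<\Phi\le e^z,\qquad0<\Phi'\le Ce^z,\qquad|\Phi-e^z|+|\Phi'-e^z|\le C\ep(1+z^2)e^z .
\end{equation}

\subsection{Definition of solution}
Let $G_\mu(s,y)=(4\pi\mu s)^{-N/2}e^{-|y|^2/4\mu s}$, $G=G_1$ and $K=(G_1-G_D)/\ep$. A solution of \ref{Pep} is a bounded continuous pair satisfying Duhamel's formula. It exists for a short time, is unique, is smooth for $t>0$, and can be continued while $\theta^\ep$ stays bounded. The maximum principle gives $0\le\uep\le1$ and $\theta^\ep\ge-\ep L_0$. Adding the Duhamel formulas for $\theta^\ep$ and $\uep$, we get
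\begin{equation}\label{rep1}
\Sep(t)=G(t)*S_0-K(t)*u_0+\int_0^tK(s)*\omega^\ep(t-s)\,ds,
\end{equation}
while \eqref{eqS} gives
\begin{equation}\label{rep2}
\Sep(t)=G(t)*S_0-\ell\int_0^t\Delta G(s)*\uep(t-s)\,ds .
\end{equation}

\subsection{Notation}\ \newline

$\bullet$ $\Sigma_t=\R^N\times[0,t]$

$\bullet$ $Q_r(X)=B_r(x)\times(t-r^2,t]$, for $X=(x,t)$

$\bullet$ $\nabla$, $\Delta$, $*$ \quad act in the space variables

$\bullet$ $\one_A$ \quad characteristic function of $A$

$\bullet$ $W^{2,1}_\infty$ \quad functions $v$ with $v,\nabla v,\nabla^2v,v_t$ bounded

$\bullet$ $\beta(s)=\frac12se^{-s}$, \quad $H(v)=2\int_0^v\beta(s)\,ds$, \quad so that $H(\infty)=1$

\section{Uniform bounds for the gradient and the enthalpy}

The goal of this section is the following result.

\begin{theo}\label{bounds}
For $\ep\le\ep_0(N,\ell,\sigma,L_0,T)$ the solution of \ref{Pep} exists in $\Sigma_T$, and
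\[
|\nabla\uep|+|\Sep|\le C\qquad\text{in }\Sigma_T.
\]
Moreover, if $(x,t),(y,t')\in\Sigma_T$ and $d=|x-y|+|t-t'|^{1/2}\le\frac12$, then
\[
|\uep(x,t)-\uep(y,t')|\le Cd,\qquad|\Sep(x,t)-\Sep(y,t')|\le Cd\,|\log d| .
\]
\end{theo}

We drop the superscript $\ep$ in this section. In the next three lemmas we suppose that, for some $A\ge0$ and $t_1\le T$, the solution exists in $\Sigma_{t_1}$ and
\begin{equation}\label{boot}
|S|\le A,\qquad\ep|\nabla S|\le1\qquad\text{in }\Sigma_{t_1}.
\end{equation}
The constants $C$ do not depend on $A$.

\begin{lemm}\label{bern}
We have $|\nabla u|\le L$ in $\Sigma_{t_1}$, where $L=Ce^{A/2}$ and $C\ge1$.
\end{lemm}

\begin{proof}
Put $g=\ep^{-2}e^Ae^{-u/2\ep}$. By \eqref{Phi} and \eqref{boot},
\[
\omega\le Ce^A/\ep,\qquad|\nabla\omega|=\frac D{2\ep^2}\Big|\Phi\nabla u+\frac u\ep\Phi'\,(\ep\nabla S-\nabla u)\Big|\le Cg\,(|\nabla u|+1).
\]
Let $\Psi(u)=Me^A(1-e^{-u/2\ep})$, so that $\Psi'=M\ep g/2$ and $\Psi''=-Mg/4$. The function $P=|\nabla u|^2-\Psi(u)$ satisfies
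\begin{align*}
P_t-D\Delta P&=-2D|\nabla^2u|^2-2\nabla\omega\cdot\nabla u+\Psi'\omega+D\Psi''|\nabla u|^2\\
&\le g\Big(C|\nabla u|^2+C|\nabla u|+CMe^A-\frac M8|\nabla u|^2\Big).
\end{align*}
Fix $M$ large. The right hand side is then negative wherever $|\nabla u|^2\ge C'e^A$, for a suitable $C'>L_0^2$. Hence $(P-C'e^A)^+$ is a subsolution of $\partial_t-D\Delta$. By Duhamel's formula, for fixed $\ep$ it is bounded and vanishes for small $t$. So it vanishes identically, and $|\nabla u|^2\le(C'+M)e^A$.
\end{proof}

\begin{lemm}\label{mass}
Let $m(r)=\min\{1,\,Lr,\,L^2r^2/\ep\}$. For $0<r^2\le t\le t_1$,
\[
0\le G_D(r^2)*u(t-r^2)-u(t)=\int_0^{r^2}G_D(s)*\omega(t-s)\,ds\le Cm(r).
\]
\end{lemm}

\begin{proof}
The identity is Duhamel's formula. Fix $x$ and write its left hand side as $a-b$, where $1\ge a\ge b\ge0$. The bound $CL^2r^2/\ep$ follows from $\omega\le Ce^A/\ep$. Since $u\omega\le Ce^A$,
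\[
(\partial_t-D\Delta)u^2=-2u\omega-2D|\nabla u|^2\ge-CL^2 .
\]
With Jensen's inequality this gives $b^2\ge a^2-CL^2r^2$. Therefore $(a-b)^2\le a^2-b^2\le CL^2r^2$.
\end{proof}

\begin{lemm}\label{loglog}
If $16\ep\log(2+A)\le1$, then
\[
|S|\le C_*\log(2+A),\qquad|\nabla S|\le CL^2|\log\ep|\qquad\text{in }\Sigma_{t_1},
\]
with $C_*$ independent of $A$.
\end{lemm}

\begin{proof}
By Lemma \ref{kernel}(i), the first two terms in \eqref{rep1} and their gradients are bounded by $C$. To treat the third at a point $(x,t)$, let $r_k=2^{-k}\sqrt t$ and $I_k=(r_{k+1}^2,r_k^2)$. For $s\in I_k$ and $|y|\le r_k$ we have $G_D(s,y)\ge cr_k^{-N}$. So Lemma \ref{mass} gives
\[
\int_{I_k}\int_{B_{r_k}(z)}\omega(y,t-s)\,dy\,ds\le Cr_k^Nm(r_k)\qquad\text{for every }z\in\R^N.
\]
Summing over a lattice of such balls,
\begin{equation}\label{lattice}
\int_{I_k}\int_{\R^N}r_k^{-N}e^{-|y|^2/16r_k^2}\,\omega(x-y,t-s)\,dy\,ds\le Cm(r_k).
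\end{equation}

Let $\lambda=16\log(2+A)$. Where $|y|^2\le\lambda s$ we have $|K|\le C\lambda G_D$, by Lemma \ref{kernel}(ii). By Lemma \ref{mass} with $r^2=t$, this region contributes at most $C\lambda$ to \eqref{rep1}, for all scales taken together. Where $|y|^2>\lambda s$ and $s\in I_k$, we have
\[
|K(s,y)|\le Ce^{-\lambda/16}r_k^{-N}e^{-|y|^2/16r_k^2}.
\]
Since $\sum_km(r_k)\le C(1+\log^+(L\sqrt T))\le C(2+A)$, we conclude from \eqref{lattice} that
\[
|S(x,t)|\le C+C\lambda+Ce^{-\lambda/16}(2+A)\le C_*\log(2+A).
\]
Finally, Lemma \ref{kernel}(i) and \eqref{lattice} give
\[
|\nabla S|\le C+C\sum_k\frac{m(r_k)}{r_k}\le C+C\sum_k\min\Big\{L,\frac{L^2r_k}\ep\Big\}\le CL^2|\log\ep|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{bounds}]
For fixed $\ep$ the rate $\omega$ is bounded for short times, so \eqref{rep1} shows that
\begin{equation}\label{start}
\limsup_{t\to0}\big(\|S(t)\|_\infty+\|\nabla S(t)\|_\infty\big)\le C .
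\end{equation}
Both norms are continuous for $t>0$. Fix $A$ larger than this constant and such that $C_*\log(2+A)\le A/2$. Then take $\ep$ so small that Lemma \ref{loglog} applies and gives $\ep|\nabla S|\le\frac12$. Condition \eqref{boot} holds for small $t_1$, and whenever it holds, it holds with both bounds halved. Hence the solution exists and satisfies \eqref{boot} up to time $T$.

The estimates for $u$ now follow from Lemmas \ref{bern} and \ref{mass}. For the modulus of continuity of $S$, let $t\le t'$ and use \eqref{rep2}. The function $u(\cdot+y-x,t'-s)-u(\cdot,t-s)$ is bounded by $Cd$ and has bounded gradient. By Lemma \ref{kernel}(iii),
\[
|S(x,t)-S(y,t')|\le Cd+C\int_0^t\min\Big\{\frac ds,\frac1{\sqrt s}\Big\}ds+C\int_t^{t'}\frac{ds}{\sqrt s}\le Cd\,|\log d|.\qedhere
\]
\end{proof}

\section{Passage to the limit}

We describe the unburnt phase by the function $\chi^\ep=H(\uep/\ep)\in[0,1]$.

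\begin{theo}\label{limit}
Every sequence $\ep_j\to0$ has a subsequence along which, for some $u$, $S$ and $\chi$, the following hold in $\Sigma_T$.
\begin{enumerate}
\item $\uep\to u$ and $\Sep\to S$ locally uniformly. Their gradients converge strongly, and their time derivatives weakly, in $L^2_\loc$.
\item $S_t-\Delta S=-\ell\Delta u$, and $\omega^\ep$ converges weakly to the nonnegative measure $\Delta u-u_t$, which is supported in $\partial\{u>0\}$.
\item $\chi^\ep\to\chi$ in $L^1_\loc$. The function $\chi$ takes only the values $0$ and $1$, and equals $1$ in $\{u>0\}$. For a.e.\ $t$ the set $\Omega_t=\{\chi(\cdot,t)=1\}$ has locally finite perimeter.
\item For every $\xi\in C^1_c(\R^N\times(0,T);\R^N)$,
\begin{multline}\label{domvar}
\iint\Big((|\nabla u|^2+e^S\chi)\dv\xi-2\,\nabla u\cdot(\nabla\xi)\nabla u\Big)\\
=\iint\big(2u_t\nabla u-e^S\chi\nabla S\big)\cdot\xi .
\end{multline}
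\end{enumerate}
\end{theo}

A diagonal argument then gives limits defined for all $t\ge0$.

\begin{proof}
The locally uniform convergence comes from Theorem \ref{bounds}. Since $\omega^\ep=D\Delta\uep-\uep_t\ge0$, this function is bounded in $L^1_\loc$. It tends to zero locally uniformly in $\{u>0\}$. This proves (2).

Let $\mathcal B(u,S)=\int_0^u\omega_\ep(v,S)\,dv$. We write $\mathcal B^\ep$ and $\mathcal B^\ep_S$ for the values of $\mathcal B$ and $\partial_S\mathcal B$ at $(\uep,\Sep)$. By \eqref{Phi} and the bound on $\Sep$,
\begin{equation}\label{B}
\begin{gathered}
2\mathcal B^\ep=e^{\Sep}\chi^\ep+O(\ep),\qquad2\mathcal B^\ep_S=e^{\Sep}\chi^\ep+O(\ep),\\
\omega^\ep=e^{\Sep}\beta_\ep(\uep)+O(1).
\end{gathered}
\end{equation}

Step 1. \emph{Time derivatives.} Fix $\zeta\in C_c^\infty(\R^N)$; constants may depend on it. Testing \eqref{eqS} with $\zeta^2\Sep$ shows that $\nabla\Sep$ is bounded in $L^2_\loc$. The function $W=\Sep-\ell\uep$ solves $W_t-\Delta W=-\ell\uep_t$. Testing with $\zeta^2W_t$ and using \eqref{start}, we get
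\[
\iint(\Sep_t)^2\zeta^2\le C+CY^2,\qquad\text{where }Y^2=\iint(\uep_t)^2\zeta^2 .
\]
Here we integrate over $(t_0,T)$ with $t_0>0$ arbitrarily small, so that $Y$ is finite. Multiplying the fuel equation by $\uep_t$ gives
\begin{equation}\label{energy}
\partial_t\Big(\frac D2|\nabla\uep|^2+\mathcal B^\ep\Big)=D\dv(\uep_t\nabla\uep)-(\uep_t)^2+\mathcal B_S^\ep\Sep_t .
\end{equation}
Integrating this against $\zeta^2$ we find $Y^2\le C+CY$. Thus $\uep_t$ and $\Sep_t$ are bounded in $L^2_\loc$. By the equations, $\Delta\uep$ and $\Delta\Sep$ are then bounded in $L^1_\loc$, and Lemma \ref{strong} completes the proof of (1).

Step 2. \emph{The phase function.} The gradient $\nabla\mathcal B^\ep=\omega^\ep\nabla\uep+\mathcal B_S^\ep\nabla\Sep$ is bounded in $L^1_\loc$. So $\mathcal B^\ep$ differs from its spatial mollification at scale $h$ by $O(h)$ in $L^1_\loc$. For fixed $h$, \eqref{energy} shows that the mollification of $\frac D2|\nabla\uep|^2+\mathcal B^\ep$ is bounded in $W^{1,1}_\loc$ in space and time. Since $|\nabla\uep|^2$ converges in $L^1_\loc$, it follows that $\mathcal B^\ep$ is relatively compact in $L^1_\loc$. By \eqref{B}, so is $\chi^\ep$.

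Clearly $\chi=1$ in $\{u>0\}$. For $0<a<\frac12$ we have $\omega^\ep\ge c(a)/\ep$ on $\{a\le\chi^\ep\le1-a\}$, so this set has locally measure $O(\ep)$. Hence $\chi\in\{0,1\}$ a.e. Also $|\nabla\chi^\ep|\le C\beta_\ep(\uep)\le C\omega^\ep+C$ is bounded in $L^1_\loc$. This proves (3).

Step 3. \emph{Domain variations.} We multiply the fuel equation by $2\nabla\uep\cdot\xi$ and integrate by parts:
\begin{multline*}
\iint\Big((D|\nabla\uep|^2+2\mathcal B^\ep)\dv\xi-2D\nabla\uep\cdot(\nabla\xi)\nabla\uep\Big)\\
=\iint\big(2\uep_t\nabla\uep-2\mathcal B_S^\ep\nabla\Sep\big)\cdot\xi .
\end{multline*}
By (1), (3) and \eqref{B}, the limit of this identity is \eqref{domvar}.
\end{proof}

\section{Behavior of limit functions at the free boundary}

We first classify the blow-up limits that will appear.

\begin{lemm}\label{half}
Let $U\ge0$ be Lipschitz and subharmonic in $\R^N$, with $U=0$ in $\{x_N\le0\}$. Let $\lambda>0$, and suppose that for all $\xi\in C^1_c(\R^N;\R^N)$
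\begin{equation}\label{blow}
\int\Big((|\nabla U|^2+\lambda^2\one_{\{x_N>0\}})\dv\xi-2\,\nabla U\cdot(\nabla\xi)\nabla U\Big)=0 .
\end{equation}
Then $U=\lambda x_N^+$.
\end{lemm}

\begin{proof}
The function $M_U(r)=r^{-N-1}\int_{\partial B_r}Ux_N$ is bounded. By Green's formula,
\[
r^{N+1}M_U'(r)=\int_{B_r}x_N\,d(\Delta U)\ge0\qquad\text{for a.e.\ }r.
\]
If $M_U$ is constant, then $U$ is harmonic in $\{x_N>0\}$. By odd reflection and Liouville's theorem $U=\alpha x_N^+$, and \eqref{blow} with $\xi=\zeta e_N$ gives $\alpha=\lambda$.

In general, let $V$ be a limit of $U(rx)/r$ along a sequence $r\to0$ or $r\to\infty$. By Lemma \ref{strong}, $V$ satisfies the hypotheses of the lemma. Moreover $M_V$ is constant, so $V=\lambda x_N^+$. It follows that $M_U(0^+)=M_U(\infty)$, and $M_U$ is constant.
\end{proof}

\begin{theo}\label{asymp}
Let $u,S,\Omega_t$ be as in Theorem \ref{limit}. For a.e.\ $t$, and for $\mathcal H^{N-1}$-a.e.\ point $x_0$ of the reduced boundary of $\Omega_t$,
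\[
u(x,t)=e^{S(x_0,t)/2}\,\big((x-x_0)\cdot\nu\big)^++o(|x-x_0|),
\]
where $\nu$ is the inner unit normal to $\Omega_t$ at $x_0$.
\end{theo}

\begin{proof}
For a.e.\ $t$ the function $f=|u_t(\cdot,t)|+|\nabla S(\cdot,t)|$ is locally integrable, $\Delta u\ge u_t$ in $\R^N$, and \eqref{domvar} holds without the integration in time. Fix such a $t$. For $\mathcal H^{N-1}$-a.e.\ $x_0$ we have $r^{1-N}\int_{B_r(x_0)}f\to0$ (see \cite[Section 2.4.3]{EG}). Take such a point on the reduced boundary, with $\nu=e_N$.

Since $u=0$ a.e.\ outside $\Omega_t$, we have $u(x_0,t)=0$. Let $U$ be any locally uniform limit of $u_r(x)=u(x_0+rx,t)/r$ as $r\to0$. The rescaled sets $\Omega_t$ converge to $\{x_N>0\}$, so $U=0$ in $\{x_N\le0\}$. Next, $\Delta u_r\ge-rf(x_0+r\,\cdot)$, and the right hand side tends to zero in $L^1_\loc$. Hence $U$ is subharmonic and the measures $\Delta u_r$ are locally bounded. By Lemma \ref{strong}, $\nabla u_r\to\nabla U$ in $L^2_\loc$.

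After rescaling, the right hand side of \eqref{domvar} tends to zero, and we obtain \eqref{blow} with $\lambda^2=e^{S(x_0,t)}$. So $U=\lambda x_N^+$ for every such limit $U$.
\end{proof}

\section{Barriers near a classical front}

\begin{defi}\label{classical}
A pair $(u,S)$ is a \emph{classical solution} of \ref{P} in $\Sigma_T$ if $u=\phi^+\le1$, where
\begin{enumerate}
\item $\phi\in W^{2,1}_\infty(\Sigma_T)$ and $|\phi|+|\nabla\phi|\ge c_0>0$;
\item $S$ is bounded and continuous, $\nabla S$ is bounded, and $S_t-\Delta S=-\ell\Delta u$ in the sense of distributions;
\item $\phi_t=\Delta\phi$ in $\{\phi>0\}$ and $|\nabla\phi|=e^{S/2}$ on $\{\phi=0\}$.
\end{enumerate}
\end{defi}

In the burnt region $\phi$ is merely an extension of $u$. The simplest example is the planar front $u=(1-e^{-z})^+$, $S=\ell z^+e^{-z}$, with $z=x_1-t$. Curved fronts near it are constructed in \cite{BrL,Lo}.

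From now on we fix a classical solution, and we let $(\uep,\Sep)$ solve \ref{Pep} with $u_0=u(\cdot,0)$ and $S_0=S(\cdot,0)$. We set
\[
\Lambda=3|\log\ep|,\qquad\kappa=\ep\Lambda^2 .
\]
By \eqref{Phi} and Theorem \ref{bounds},
\begin{equation}\label{rate}
\begin{aligned}
\omega_\ep(w,\Sep)&=D\big(e^{\Sep}+O(\kappa)\big)\beta_\ep(w)&&\text{if }0\le w\le\ep\Lambda,\\
\omega_\ep(w,\Sep)&\le\ep&&\text{if }w\ge\ep\Lambda .
\end{aligned}
\end{equation}

\medskip
\noindent{\bf Two profiles.} Let $\overline P(s)=\underline P(s)=s$ for $s\ge\Lambda$. Continue them to the left as increasing solutions of
\[
(\overline P')^2=\frac{H(\overline P)-H(\sqrt\ep)}{H(\Lambda)-H(\sqrt\ep)},\qquad(\underline P')^2=\frac{H(\underline P)+\ep}{H(\Lambda)+\ep},
\]
until they reach the values $\sqrt\ep$ and $0$ respectively, and as constants from there on. Since $H'(v)\ge v/e$ on $[0,1]$, both transitions have length at most $C\Lambda$. The functions $\oF(s)=\ep\overline P(s/\ep)$ and $\uF(s)=\ep\underline P(s/\ep)$ are convex, with slopes in $[0,1]$, and
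\begin{equation}\label{F}
\oF(s)=\uF(s)=s\ \text{ for }s\ge\kappa,\qquad\oF(s)=\ep^{3/2},\ \uF(s)=0\ \text{ for }s\le-\kappa .
\end{equation}
On its transition interval each satisfies $F''=(1+O(\ep))\beta_\ep(F)$. The function $\oF$ is $C^{1,1}$, and $\uF$ has one corner, at the point where it leaves zero.

\medskip
\noindent{\bf Two extensions.} Let $\overline\Theta,\underline\Theta\in C^{1,1}(\R)$ be equal to $s$ for $s\ge0$, with
\[
-\overline\Theta''=\underline\Theta''=M\one_{(-s_0,0)},\qquad s_0=\min\{c_0/2,\,1/(2M)\}.
\]
Their slopes lie in $[\frac12,\frac32]$. Put $\ophi=\overline\Theta(\phi)$ and $\uphi=\underline\Theta(\phi)$. Since $|\nabla\phi|\ge c_0/2$ where $|\phi|\le s_0$, we can fix $M$ so that
\begin{equation}\label{ext}
(\partial_t-D\Delta)\ophi\ge-C\ep,\qquad(\partial_t-D\Delta)\uphi\le C\ep\qquad\text{a.e.\ in }\{\phi>-s_0\}.
\end{equation}

\begin{defi}
We say that $\uep$ is \emph{$[a,b]$-trapped} in a set if
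\[
\uF(\uphi+a)\le\uep\le\oF(\ophi+b)\qquad\text{in that set.}
\]
\end{defi}

By \eqref{F} and convexity, $\uep$ is $[-\kappa,\kappa]$-trapped at $t=0$. Also, if $\uep$ is $[a,b]$-trapped at a point, with $[a,b]\subset[-\delta,\delta]$ and $\kappa\le\delta\le E/8$, then at that point
\begin{equation}\label{trap}
\begin{gathered}
|\uep-u|\le3\delta,\\
a\le\uep-u\le b\ \text{ if }\phi\ge E,\qquad|\uep-u|\le\ep^{3/2}\ \text{ if }\phi\le-E .
\end{gathered}
\end{equation}

In the rest of the section we assume that, for some $t_1\le T$,
\begin{equation}\label{Hyp}
|\Sep-S|\le E\ \text{ in }\Sigma_{t_1},\qquad8\kappa\le E\le\bar E,
\end{equation}
where $\bar E$ is a small constant. Subsolutions and supersolutions refer to the scalar operator
\[
\mathcal Nw=w_t-D\Delta w+\omega_\ep(w,\Sep(x,t)).
\]
It satisfies the comparison principle, and $\mathcal N\uep=0$.

\begin{lemm}\label{barrier}
There is $C_0$ with the following property. Let $Q\subset\Sigma_{t_1}$ be open, $\eta\in W^{2,1}_\infty(Q)$ and $a\in\R$, with $|a|+|\eta|\le E/4$. Suppose that
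\begin{equation}\label{eta}
\begin{aligned}
\eta_t-D\Delta\eta&\ge E&&\text{in }Q,\\
-\nabla\phi\cdot\nabla\eta&\ge C_0E+|\nabla\eta|^2&&\text{in }Q\cap\{|\phi|\le E\}.
\end{aligned}
\end{equation}
Then $\oF(\ophi+a+\eta)$ is a supersolution and $\uF(\uphi+a-\eta)$ is a subsolution in $Q$.
\end{lemm}

\begin{proof}
For $w=F(\psi)$ we have
\[
\mathcal Nw=F'(\psi)(\psi_t-D\Delta\psi)+\big[\omega_\ep(w,\Sep)-DF''(\psi)|\nabla\psi|^2\big].
\]
For both $\psi=\ophi+a+\eta$ and $\psi=\uphi+a-\eta$,
\[
\{\psi>-\kappa\}\subset\{\phi>-E\},\qquad\{|\psi|<\kappa\}\subset\{|\phi|<E\}.
\]
A point with $|\phi|\le E$ lies within distance $CE$ of $\{\phi(\cdot,t)=0\}$. At such a point, by Definition \ref{classical} and \eqref{Hyp}, $|\nabla\phi|^2=e^{\Sep}+O(E)$, while $\nabla\ophi$ and $\nabla\uphi$ are equal to $\nabla\phi+O(E)$.

Consider $\oF$. The first term in $\mathcal Nw$ is nonnegative by \eqref{ext} and \eqref{eta}, since $\ep/E\to0$. The bracket is nonnegative when $\psi$ is outside the transition interval. When $\psi$ is inside it,
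\[
|\nabla\psi|^2\le e^{\Sep}+CE+2\nabla\phi\cdot\nabla\eta+2|\nabla\eta|^2\le e^{\Sep}-(2C_0-C)E .
\]
So for large $C_0$ the bracket is nonnegative there too, by \eqref{rate}.

Consider $\uF$. In the same way $\psi_t-D\Delta\psi\le-E/2$ where $w>0$. In the transition interval $|\nabla\psi|^2\ge e^{\Sep}+(2C_0-C)E$, so both terms are nonpositive. To the right of that interval $\mathcal Nw\le-E/2+\ep<0$, by \eqref{rate}. Finally, $0$ is a solution and the corner of $\uF$ is convex, so $w$ is a subsolution in all of $Q$.
\end{proof}

The first application says that an error in the enthalpy acts slowly on the fuel.

\begin{lemm}\label{slow}
There is $C_1\ge1$ with the following property. Let $E\le\sqrt\tau\le1/(8C_1)$, $0\le t_0<t_1\le t_0+\tau$ and $0\le\delta_0\le E/8$. If $\uep$ is $[-\delta_0,\delta_0]$-trapped at time $t_0$, then it is $[-\delta,\delta]$-trapped in $\R^N\times[t_0,t_1]$, with $\delta=\delta_0+C_1\sqrt\tau E$.
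\end{lemm}

\begin{proof}
Let $g(s)=\frac\pi2-\arctan s$ and
\[
\eta=M_1E\Big(\sqrt\tau\,g\big(\phi/\sqrt\tau\big)+M_2\frac{t-t_0}{\sqrt\tau}\Big).
\]
Where $|\phi|\le E$ we have $-\nabla\phi\cdot\nabla\eta\ge M_1Ec_0^2/8$ and $|\nabla\eta|\le CM_1E$. So the second condition in \eqref{eta} holds if $M_1\ge1$ is large and $\bar E$ is small. The first holds if $M_2$ is large, and then $0\le\eta\le C_1\sqrt\tau E$. It remains to compare $\uep$ with $\oF(\ophi+\delta_0+\eta)$ and $\uF(\uphi-\delta_0-\eta)$.
\end{proof}

The second application is a Harnack inequality across the reaction zone.

\begin{lemm}\label{harnack}
There are $\rho,\gamma\in(0,1)$, $0<r_0\le\frac12\min\{1,c_0\}$ and $C_2\ge2$ with the following property. Let $X=(x,t)\in\Sigma_{t_1}$ and $C_2E\le r\le\min\{r_0,\sqrt t\}$. Suppose that $\uep$ is $[a,b]$-trapped in $Q_r(X)$, where
\[
[a,b]\subset[-E/8,E/8],\qquad b-a\ge C_2Er .
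\]
Then $\uep$ is $[a',b']$-trapped in $Q_{\rho r}(X)$, for some $[a',b']\subset[a,b]$ with $b'-a'\le\gamma(b-a)$.
\end{lemm}

\begin{proof}
Let $v=\uep-\phi$. By \eqref{trap} and \eqref{rate},
\begin{equation}\label{v}
a\le v\le b,\qquad|v_t-D\Delta v|\le C\ep\qquad\text{in }Q_r(X)\cap\{\phi>E\}.
\end{equation}
The right hand side is negligible at scale $r$, because $\ep r^2\le\Lambda^{-2}(b-a)$. Let $c_1=c_0/400$. Below we take $r_0$ small and $C_2$ large.

Case 1: $|\phi(X)|\ge c_1r$. Then $|\phi|>E$ in $Q_{cr}(X)$, for a small $c$. If $\phi$ is positive there, the claim follows from \eqref{v} and the interior H\"older estimate, with $a'=\inf v$ and $b'=\sup v$ taken over $Q_{\rho r}(X)$. If $\phi$ is negative, both trapping functions are constant there by \eqref{F}, and any $a'=b'\in[a,b]$ will do.

Case 2: $|\phi(X)|<c_1r$. Then $|\nabla\phi(X)|\ge c_0/2$, and we may assume that $\nabla\phi(X)$ points in the direction $e_N$. Write the points of $Q_r(X)$ as $(x+ry,t+r^2s)$. Since $\phi\in W^{2,1}_\infty$,
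\[
\phi=\phi(X)+r|\nabla\phi(X)|y_N+O(r^2),\qquad\nabla\phi=\nabla\phi(X)+O(r).
\]
So $\{|\phi|\le E\}\subset\{|y_N|\le\frac1{50}\}$, and $\phi>E$ where $y_N>\frac1{10}$.

Let $z=e_N/4$. Suppose first that $v\ge(a+b)/2$ at $(y,s)=(z,-\frac34)$. By \eqref{v} and the interior Harnack inequality, there is $c_2\in(0,\frac14]$ such that
\begin{equation}\label{inner}
v\ge a+c_2(b-a)\qquad\text{for }|y-z|\le\tfrac1{10},\ -\tfrac12\le s\le0 .
\end{equation}
In the region $\mathcal A=\{\frac1{10}<|y-z|<\frac34,\ -\frac12<s\le0\}$ define
\[
w=\exp\Big(-\frac{\mu|y-z|^2}{s+1/2}\Big)-e^{-\mu},\qquad\eta=-c_2(b-a)\,w+M_3Er\,(2+s-y_N).
\]
Fix $\mu$ so large that $w_s-D\Delta_yw\le0$ in $\mathcal A$. Then $\eta$ satisfies the first condition in \eqref{eta} if $M_3\ge1$.

The vector $\nabla_yw$ points towards $z$. So $\partial_{y_N}w\ge\frac3{10}|\nabla_yw|$ where $|y_N|\le\frac1{50}$. On $\mathcal A\cap\{|\phi|\le E\}$ we therefore have
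\[
-\nabla\phi\cdot\nabla\eta\ge c_3Z,\qquad|\nabla\eta|\le Z,\qquad\text{where }Z=\frac{c_2(b-a)}r|\nabla_yw|+M_3E .
\]
Fix $M_3\ge\max\{1,2C_0/c_3\}$. Since $Z\le C/C_2+M_3\bar E\le c_3/2$, the second condition in \eqref{eta} holds. Also $|\eta|\le E/8$ if $r_0$ is small. By Lemma \ref{barrier}, $\uF(\uphi+a-\eta)$ is a subsolution in $\mathcal A$.

This function lies below $\uep$ on the bottom and on the outer lateral boundary of $\mathcal A$, where $\eta\ge0$. It lies below $\uep$ on the inner lateral boundary by \eqref{inner}. So it lies below $\uep$ in $\mathcal A$. In $Q_{r/8}(X)\subset\mathcal A$ we have $w\ge c_4:=e^{-\mu/3}-e^{-\mu}$, and hence
\[
-\eta\ge c_2c_4(b-a)-3M_3Er\ge\tfrac12c_2c_4(b-a).
\]
We take $a'=a+\frac12c_2c_4(b-a)$ and $b'=b$.

If instead $v<(a+b)/2$ at $(z,-\frac34)$, we apply the Harnack inequality to $b-v$. The supersolution $\oF(\ophi+b+\eta)$ then lowers $b$ by the same amount.
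\end{proof}

\section{Convergence to classical solutions of the free boundary problem $P(\ell)$}

We can now estimate the error in the enthalpy without losing a factor $|\log\ep|$.

\begin{prop}\label{gain}
There is a constant $q\in(0,\frac18]$ with the following property. If \eqref{Hyp} holds, $\kappa\le qE$, and $\uep$ is $[-qE,qE]$-trapped in $\Sigma_{t_1}$, then
\[
|\Sep-S|\le E/2\qquad\text{in }\Sigma_{t_1}.
\]
\end{prop}

\begin{proof}
Put $\delta=qE$ and fix $X=(x,t)\in\Sigma_{t_1}$. Bounded solutions of the heat equation are unique, so \eqref{rep2} holds for $(u,S)$ as well. Thus
\[
|\Sep-S|(X)\le|\ell|\int_0^t|I(s)|\,ds,\qquad I(s)=\int\Delta G(s,y)\,(\uep-u)(x-y,t-s)\,dy .
\]
Let $R_0\le r_0$ be a constant to be chosen, and $R=\min\{R_0,\sqrt t\}$. The constants $C$ below do not depend on $q$ or $R_0$.

Step 1. \emph{Small and large scales.} By \eqref{trap}, Theorem \ref{bounds} and Lemma \ref{kernel}(iii), $|I(s)|\le C\min\{\delta/s,1/\sqrt s\}$. So the ranges $\sqrt s\le C_2E$ and $\sqrt s\ge R$ contribute at most
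\begin{equation}\label{ends}
C\delta\log(1/q)+C\delta\log(1/R_0).
\end{equation}
We may therefore assume that $C_2E<R$, and consider $C_2E\le\sqrt s\le R$.

Step 2. \emph{Approximation by a step function.} Let $\varrho_k=\rho^kR$. Starting from $[-\delta,\delta]$, we apply Lemma \ref{harnack} for as long as $\varrho_k\ge C_2E$, and we leave the interval unchanged when its length is less than $C_2E\varrho_k$. This yields finitely many nested intervals $[a_k,b_k]$ such that $\uep$ is $[a_k,b_k]$-trapped in $Q_{\varrho_k}(X)$ and
\[
b_{k+1}-a_{k+1}\le\max\{\gamma(b_k-a_k),\,C_2E\varrho_k\}.
\]
Hence $b_k-a_k\le C(\delta+RE)(\varrho_k/R)^\alpha$ for some $\alpha\in(0,1)$. Let $a_*$ belong to all these intervals. By \eqref{trap}, at the point $(x-y,t-s)$ we have
\[
\big|\uep-u-a_*\one_{\{\phi>0\}}\big|\le C(\delta+RE)\Big(\frac{|y|+\sqrt s}R\Big)^\alpha+\ep^{3/2}+4\delta\,\one_{\{|\phi|\le E\}} .
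\]
This holds also outside $Q_R(X)$, because the left hand side never exceeds $4\delta$. It follows that
\begin{equation}\label{I}
|I(s)|\le\frac Cs\Big((\delta+RE)\Big(\frac{\sqrt s}R\Big)^\alpha+\ep^{3/2}\Big)+4\delta J(s),
\end{equation}
where, with $\phi$ evaluated at $(x-y,t-s)$,
\[
J(s)=\Big|\int\Delta G(s,y)\one_{\{\phi>0\}}\,dy\Big|+\int|\Delta G(s,y)|\one_{\{|\phi|\le E\}}\,dy .
\]

Step 3. \emph{Cancellation.} Let $h=|\phi(X)|$. Suppose that $\sqrt s\le h$, so that $h\ge2E$. Unless $|y|+s\ge ch$, the function $\phi$ has the sign of $\phi(X)$ and $|\phi|>E$. Since $\Delta G$ has mean zero,
\[
J(s)\le C\int|\Delta G(s,y)|\,\frac{|y|+s}h\,dy\le\frac Cs\cdot\frac{\sqrt s}h .
\]
Suppose now that $h<\sqrt s$. Then $h\le r_0$, and so $|\nabla\phi(X)|\ge c_0/2$. Take $\nabla\phi(X)$ in the direction $e_N$ and write $y=(y',y_N)$. We have
\[
\phi(x-y,t-s)=-|\nabla\phi(X)|y_N+O(h+s+|y|^2).
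\]
So $|\phi|>E$ and $\one_{\{\phi>0\}}=\one_{\{y_N<0\}}$, except in the set
\[
\{|y_N|\le C(h+E+s+|y'|^2)\}\cup\{|y_N|\ge c\}.
\]
The integral of $\Delta G$ over $\{y_N<0\}$ is zero. Integrating the bound in Lemma \ref{kernel}(i) over the exceptional set, we get
\[
J(s)\le\frac Cs\Big(\frac{h+E}{\sqrt s}+\sqrt s\Big).
\]
Together, the two bounds give $\int_{(C_2E)^2}^{R^2}J(s)\,ds\le C$.

Step 4. \emph{Conclusion.} We integrate \eqref{I} and add \eqref{ends}. Since $\ep^{3/2}|\log\ep|\le\kappa\le\delta$, we obtain
\[
|\Sep-S|(X)\le CE\big(R_0+q\log(1/q)+q\log(1/R_0)\big).
\]
This is at most $E/2$ if we choose first $R_0$ and then $q$ small.
\end{proof}

\begin{theo}\label{conv}
Let $N\ge1$ and $\ell\in\R$, and let $(u,S)$ be a classical solution of \ref{P} in $\Sigma_T$. Let $(\theta^\ep,\uep)$ solve \ref{Pep} with $\uep=u$ and $\theta^\ep=1-u+\ep S$ at $t=0$. Then, for all small $\ep$,
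\[
|\uep-u|+|\theta^\ep-(1-u)|+|\Sep-S|\le C\ep|\log\ep|^2\qquad\text{in }\Sigma_T .
\]
In particular, $(u,S)$ is the only limit in $\Sigma_T$ of the solutions with these data.
\end{theo}

\begin{proof}
Define $\tau$ by $C_1\sqrt\tau=q/2$. For $0\le k\le\lceil T/\tau\rceil$ let
\[
T_k=\min\{k\tau,T\},\qquad E_k=2^k\kappa/q .
\]
For small $\ep$, all the $E_k$ are less than $\min\{\bar E,\sqrt\tau\}$. We claim that, in $\Sigma_{T_k}$, the function $\uep$ is $[-qE_k,qE_k]$-trapped and $|\Sep-S|\le E_k$.

This is true for $k=0$. Assume it for $k-1$, and let $t_1\le T_k$ be the largest time such that $|\Sep-S|\le E_k$ in $\Sigma_{t_1}$. The function $\Sep-S$ is uniformly continuous, by \eqref{rep2} and the last estimate in the proof of Theorem \ref{bounds}. So $t_1>T_{k-1}$. By Lemma \ref{slow}, $\uep$ is $[-\delta,\delta]$-trapped in $\Sigma_{t_1}$ with
\[
\delta=qE_{k-1}+C_1\sqrt\tau E_k=qE_k .
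\]
Proposition \ref{gain} then gives $|\Sep-S|\le E_k/2$ in $\Sigma_{t_1}$. By uniform continuity this forces $t_1=T_k$, and the claim is proved.

The number of steps does not depend on $\ep$, so $E_k\le C\kappa$. The theorem follows from \eqref{trap} and the identity $\theta^\ep=1-\uep+\ep\Sep$.
\end{proof}

\appendix
\section{}

\begin{lemm}\label{kernel}
For $s>0$ and $y\in\R^N$ the following hold.
\begin{enumerate}
\item[(i)] $|K|+\sqrt s\,|\nabla K|+s|\Delta G|\le Cs^{-N/2}e^{-|y|^2/8s}$.
\item[(ii)] If $1\le\lambda\le1/\ep$ and $|y|^2\le\lambda s$, then $|K|\le C\lambda G_D$.
\item[(iii)] $\Delta G(s,\cdot)$ has integral zero over $\R^N$ and over every half-space whose boundary contains the origin. Moreover,
\[
\|\Delta G(s)*v\|_\infty\le C\min\big\{s^{-1}\|v\|_\infty,\ s^{-1/2}\|\nabla v\|_\infty\big\}.
\]
\end{enumerate}
\end{lemm}

\begin{proof}
We have
\[
K=\frac1\ep\int_D^1\Big(\frac{|y|^2}{4\mu s}-\frac N2\Big)G_\mu\,\frac{d\mu}\mu,
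\]
where the interval of integration has length $\ep|\ell|$ and lies in $[\frac12,\frac32]$. This gives (i). On that interval $G_\mu\le Ce^{C\ep|y|^2/s}G_D$, which gives (ii). Finally, $\Delta G$ is even in $y$ and has mean zero, and (iii) follows from this and (i).
\end{proof}

\begin{lemm}\label{strong}
Let $v_j$ be continuous functions of $x$, or of $(x,t)$, with $\nabla v_j\in L^2_\loc$. If $v_j\to v$ locally uniformly and the $\Delta v_j$ are locally bounded as measures, then $\nabla v_j\to\nabla v$ in $L^2_\loc$.
\end{lemm}

\begin{proof}
For $w=v_j-v_k$ and a cutoff function $\zeta$,
\[
\int|\nabla w|^2\zeta=\frac12\int w^2\Delta\zeta-\int\zeta w\,d(\Delta w)\to0\qquad\text{as }j,k\to\infty.\qedhere
\]
\end{proof}

\begin{rema}
We have also used the following classical facts for $\frac12\le D\le\frac32$; see \cite{Li}.

Let $f(x,t,w)$ be uniformly Lipschitz in $w$. A bounded weak subsolution and a bounded weak supersolution of $w_t-D\Delta w+f(x,t,w)=0$, continuous up to the boundary of a bounded cylinder or of a strip $\R^N\times(t_0,t_1]$, are ordered if they are ordered on the parabolic boundary.

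Let $|v_t-D\Delta v|\le m$ in $\mathcal O\times(-1,0]$, where $\mathcal O$ is a bounded domain, and let $\mathcal O'\subset\mathcal O$ be compact. Then a H\"older seminorm of $v$ in $\mathcal O'\times[-\frac12,0]$ is at most $C(\operatorname{osc}v+m)$. If moreover $v\ge0$, then
\[
\sup_{\mathcal O'}v(\cdot,-\tfrac34)\le C\Big(\inf_{\mathcal O'\times[-1/2,0]}v+m\Big).
\]
Here $C$ depends only on $\mathcal O$ and $\mathcal O'$.
\end{rema}

\end{document}
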